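\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{exa}{Example}

\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\BRD}{\operatorname{BRD}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Forb}{\operatorname{Forb}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}

\title{A short proof of the exact big Ramsey degrees of finitely constrained binary free amalgamation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Vena and Zucker determined the big Ramsey degrees of all finitely constrained binary free amalgamation classes, and showed that these classes have strong big Ramsey structures. We give a short, self-contained proof. Diaries are defined using one partial order, with no case distinctions, and the lower bound is deduced from the same Ramsey theorem as the upper bound. We also prove that Ramsey theorem, which the original proof quotes.
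\end{abstract}

\section{Introduction}

Let $\cL$ be a finite relational language with arities at most two. Let $\cF$ be a finite set of finite $\cL$-structures of size at least two which are \emph{irreducible}: any two distinct vertices lie in some relation. Let $K$ be the Fra\"iss\'e limit of the class $\Forb(\cF)$ of finite structures that embed no member of $\cF$. The \emph{big Ramsey degree} $\BRD(A)$ of $A\in\Forb(\cF)$ is the least $\ell$ such that every finite colouring of $\Emb(A,K)$ takes at most $\ell$ values on $g\circ\Emb(A,K)$ for some $g\in\Emb(K,K)$.

\begin{theorem}[\cite{Exact}]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] $\BRD(A)$ is the number of diaries on $A$ (Definition~\ref{diary}). There is an algorithm that computes it from $\cL$, $\cF$ and $A$.
\item[(b)] $K$ has a strong big Ramsey structure $K^*$ in a finite relational language. That is, $K^*$ expands $K$; each $A$ has exactly $\BRD(A)$ expansions $A^*$ that embed in $K^*$; each of them occurs inside every copy of $K$ in $K$; and every finite colouring of $\Emb(A^*,K^*)$ is constant on $g\circ\Emb(A^*,K^*)$ for some $g\in\Emb(K^*,K^*)$.
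\end{enumerate}
\end{theorem}

By \cite{ZDyn}, the existence of a big Ramsey structure implies that $\mathrm{Aut}(K)$ has a metrizable universal completion flow.

\paragraph{Previous work.}
Finiteness of the degrees is due to Dobrinen for the Henson graphs \cite{D1,D2} and to Zucker in general \cite{Z}. A proof of finiteness without forcing is in \cite{Succ}, and an arithmetical proof for the Henson graphs is in \cite{CDT}. To my knowledge the only proof of Theorem~\ref{main} in full is the original one \cite{Exact}. It quotes Zucker's Ramsey theorem for the upper bound. For the lower bound it develops a separate theory of large sets, extending the argument of \cite{LSV} for the Rado graph. Hubi\v cka and Zucker \cite{HZ} showed abstractly that suitable Ramsey expansions yield big Ramsey structures, and reproved the theorem of \cite{LSV}. Hu \cite{Hu} extended their transfer theorem. These transfer theorems do not compute the degrees.

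\paragraph{What is new.}
The theorem is not new. The proof is simpler in four respects.
\begin{enumerate}
\item The diaries of \cite{Exact} rest on about 21 definitions, by the count in \cite{Count}. Ours rest on states, steps and ripe points. Splitting and age change become the same operation, and the separate treatment of free, non-free and degenerate unary predicates disappears.
\item The lower bound follows from the Ramsey theorem and one use of the pigeonhole principle (Proposition~\ref{perm}). It needs no large sets, no compatible pairs and no level-by-level construction of an embedding.
\item The Ramsey theorem is applied to labelled structures. The upper bound then needs no computation of closures (Lemma~\ref{model}).
\item The Ramsey theorem gets a short complete proof (Section~\ref{sec:ramsey}).
\end{enumerate}
Apart from basic Fra\"iss\'e theory and Zorn's lemma, we quote only Erd\H os's box theorem \cite{E}: \emph{for all $d,n$ and $\varepsilon>0$ there is $m$ such that every subset of density at least $\varepsilon$ in a product of $d$ sets of size $m$ contains a product of $d$ sets of size $n$.}

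\paragraph{Borrowed ideas.}
States, ripe points and models rework the gluings, the controlled coding and the upper bound construction of \cite{Exact}. Paths go back to Sauer \cite{S}. Closed sets and Theorem~\ref{ramsey} are variants of notions and results in \cite{Z}. Lemma~\ref{pigeon} follows Harrington's proof of the Halpern--L\"auchli theorem, as adapted in \cite{D1,D2,Z}; its consistent sets of promises are close to the consistent configurations of \cite{CDT}. Making a self-embedding act canonically on finitely many types is the method of canonical functions \cite{BPT}; compare \cite{HZ}.

\section{States and closed sets}

Fix $r\ge2$ bounding the sizes of the members of $\cF$. A \emph{forbidden copy} is a copy of a member of $\cF$, and a structure is \emph{legal} if it contains none. The \emph{kind} of a vertex is the isomorphism type of the structure induced on it. The \emph{link} between two distinct vertices is the list of relations holding between them, in each direction. They are \emph{linked} if this list is nonempty. We constantly use irreducibility:
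\begin{equation}\tag{$*$}
\text{any two vertices of a forbidden copy are linked.}
\end{equation}

Let $X$ be a set of \emph{points}, each with a kind and a \emph{label}. Labels come from a finite set, fixed in Section~\ref{sec:diaries}, and do not affect legality. A \emph{block over $X$} is a finite structure $Y$ together with a link between each point of $X$ and each vertex of $Y$. The \emph{row} of a point consists of its kind, its label and its links to $Y$. A \emph{pattern over $X$} is a finite, possibly empty, legal structure $B$ with a kind-preserving map $\pi\colon B\to X$. Let $Y+B$ be the structure on the disjoint union in which each $b\in B$ has the links of $\pi(b)$ to $Y$. We say that $Y$ \emph{forbids} the pattern if $Y+B$ is illegal. Put
\[
s(Y)=\{\text{pairs of points with different rows}\}\cup\{\text{patterns forbidden by }Y\}.
\]
A \emph{state} over $X$ is a set $\sigma=s(Y)$ that contains no pattern with fewer than two vertices. States are ordered by inclusion. We write $Y|S$ and $\sigma|S$ for the restrictions to the points that lie in $S$.

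A state $\sigma$ \emph{separates} the pairs it contains. Not being separated is an equivalence relation with finitely many classes. Whether a pattern lies in $\sigma$ depends only on $B$ and the classes of the points $\pi(b)$. A pattern lies in $\sigma$ if and only if some subpattern with at most $r$ vertices does. So there are only finitely many states with any given classes.

Write $Y\sqcup Z$ for the disjoint union of two blocks, with no links between them. If $X$ is itself a structure and $x\in X$, then adding $x$ to $Y$ gives a block $Y+x$ over $X\sm\{x\}$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] $s(Y\sqcup Z)=s(Y)\cup s(Z)$ and $s((Y\sqcup Z)+x)=s(Y+x)\cup s(Z+x)$.
\item[(b)] If $s(Y)\subseteq s(Z)$, then $s(Y+x)\subseteq s(Z+x)$.
\item[(c)] Let $\tau$ be a state over $X$, and let $Y$ be a block over $S\subseteq X$ with $s(Y)\subseteq\tau$. Extend $Y$ to a block $Y^\tau$ over $X$ as follows: a point $\tau$-equivalent to a point of $S$ gets the links of that point, and the other points get no links. Then $s(Y^\tau)\subseteq\tau$.
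\end{enumerate}
\end{lemma}

\begin{proof}
All three parts are clear for pairs, so consider patterns. (a) A forbidden copy cannot meet both $Y$ and $Z$. (b) If $Y+x+B$ is illegal, then $x+B$ is illegal or is a pattern forbidden by $Y$. (c) A forbidden copy in $Y^\tau+B$ meets $Y$. So its part in $B$ lies over points equivalent to points of $S$. Moving it to those points gives a pattern forbidden by $Y$.
\end{proof}

An \emph{enumerated structure} is a legal labelled structure $N$ with a linear order of type at most $\omega$. Isomorphisms between enumerated structures preserve labels and order. A set $C\subseteq N$ is \emph{closed} if, for every finite initial segment $I$ of $N$, the blocks $I$ and $I\cap C$ have the same state over $C\sm I$. A closed subset of a closed set is clearly closed. By Lemma~\ref{basic}(b) and induction on $|I|$, a set $C$ is closed if and only if
\begin{equation}\label{closed}
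N_{<v}\text{ and }N_{\le v}\text{ have the same state over }C_{>v}\qquad\text{for each }v\in N\sm C.
\end{equation}
By $(*)$, vertices of $N$ with no links to a set of points do not affect the state over that set. In particular, \eqref{closed} holds for every $v$ that has no links to $C_{>v}$.

\begin{theorem}\label{ramsey}
Order $K$ in type $\omega$, and let $\chi$ be a finite colouring of the tuples from $K$ of length at most $q$. There are increasing embeddings $g_N\colon N\to K$, one for each isomorphism type of enumerated structure $N$, such that
\[
\chi(g_N(\bar c))=\chi(g_C(\bar c))
\]
whenever $C$ is closed in $N$, $|C|\le q$, and $\bar c$ is a tuple from $C$ of length at most $q$.
\end{theorem}

The proof is in Section~\ref{sec:ramsey}. It does not use Sections~\ref{sec:diaries} and~\ref{sec:main}.

\section{Diaries}\label{sec:diaries}

The states over a single point of a given kind form a finite poset. Its least element is $\emptyset$, and it has a greatest element by Lemma~\ref{basic}(a). A \emph{path} is a kind together with a maximal chain in this poset. Our labels are the paths and one extra symbol $\star$.

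A block $Y$ \emph{realizes} a pair of states $(\sigma,\tau)$ if $\sigma\cup s(Y)=\tau$. A \emph{step} is a triple $(\sigma,\tau,E)$ in which $\sigma\subsetneq\tau$ are states with no state strictly between them, and the \emph{support} $E$ is a minimal set such that some realizing block is linked only to points of $E$. The points linked to a realizing block form a union of $\tau$-classes. So supports exist and are unions of $\tau$-classes.

Let $X$ be a legal labelled structure. A point $x$ is \emph{ripe} in a state $\sigma$ over $X$ if
\[
s(Y)\subseteq\sigma\iff s(Y+x)\subseteq\sigma\qquad\text{for every block $Y$ over $X$.}
\]
Informally, all restrictions on $x$ that cost the other points nothing are already in force. Two consequences of ripeness are immediate:
\begin{enumerate}
\item[(R1)] if $s(Y)=\sigma$, then $s(Y+x)=\sigma|(X\sm\{x\})$;
\item[(R2)] a state in which $x$ is ripe is determined by its restriction to $X\sm\{x\}$.
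\end{enumerate}

\begin{defin}\label{diary}
A \emph{diary} on a countable legal structure $M$ labels each point by a path of its kind, and specifies a finite or infinite sequence of sets $X_t\subseteq M$ and states $\sigma_t$ over $X_t$. It starts with $X_0=M$ and $\sigma_0=s(\emptyset)$, and satisfies the following.
\begin{enumerate}
\item[(D1)] Each transition from $t$ to $t+1$ is either a step, with a specified support and $X_{t+1}=X_t$, or the \emph{removal} of a point $x$ that is ripe in $\sigma_t$, with $X_{t+1}=X_t\sm\{x\}$ and $\sigma_{t+1}=\sigma_t|X_{t+1}$.
\item[(D2)] Every point is eventually removed.
\item[(D3)] For $x\in X_t$, the state $\sigma_t|\{x\}$ belongs to the path of $x$.
\end{enumerate}
\end{defin}

A single point is ripe only in its greatest state. So a one-point diary runs through its whole path and is determined by its label.

\begin{lemma}\label{algorithm}
A finite legal structure has finitely many diaries, and they can be listed by an algorithm.
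\end{lemma}

\begin{proof}
The sets $s(Y)$ and $s(Y+x)$ are determined by their pairs and their patterns of size at most $r$. They are the unions of the sets $s(Y_0)$ and $s(Y_0+x)$, respectively, over the sub-blocks $Y_0\subseteq Y$ of size at most $r$. By Lemma~\ref{basic}(a), the states over a finite set are thus exactly the unions of states of blocks of size at most $r$. Ripeness need only be tested on such blocks. The same holds for supports, because a sub-block of a block realizing a step also realizes it as soon as it adds anything to $\sigma$. Finally, a diary never repeats a pair $(X_t,\sigma_t)$.
\end{proof}

Call a step $(\sigma,\tau,E)$ \emph{visible on $S$} if $\sigma|S\ne\tau|S$. It \emph{separates} the pairs in $\tau\sm\sigma$.

\begin{lemma}\label{restrict}
Let $S\subseteq X$.
\begin{enumerate}
\item[(a)] If a step $(\sigma,\tau,E)$ is visible on $S$, then $(\sigma|S,\tau|S,E\cap S)$ is a step, and every $\tau$-class in $E$ meets $S$. If $Y$ realizes the restricted step, then $Y^\tau$ realizes the original one.
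\item[(b)] If a step separates $x$ and $y$, its support is the $\tau$-class of $x$ or that of $y$. If it separates no pair, its support is determined by $\sigma$ and $\tau$.
\item[(c)] If $x\in S$ is ripe in $\sigma$, then it is ripe in $\sigma|S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y$ be a block over $S$ with $s(Y)\subseteq\tau$ and $s(Y)\not\subseteq\sigma$. Then $\sigma\subsetneq\sigma\cup s(Y^\tau)\subseteq\tau$. So $Y^\tau$ realizes $(\sigma,\tau)$, and hence $Y$ realizes $(\sigma|S,\tau|S)$. Thus no state lies strictly between $\sigma|S$ and $\tau|S$. By restriction, some block realizing $(\sigma|S,\tau|S)$ is linked only to $E\cap S$. Let $Y$ be any such block, and let $E'$ be the set of points linked to it. Then $Y^\tau$ is linked only to the classes that meet $E'$. By minimality these classes make up $E$, so $E'=E\cap S$.

(b) Let $Y$ realize the step and be linked only to $E$. If the step separates $x$ and $y$, then one of them, say $y$, is linked to $Y$. The block $(Y|\{y\})^\tau$ still separates $x$ and $y$, so it realizes the step. By minimality, $E$ is the class of $y$. If the step separates no pair, it adds a pattern. By $(*)$ it then adds one over any other support $E'$. So it is visible on $E'$, and (a) gives $E\subseteq E'$, whence $E=E'$.

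(c) Let $Y$ be a block over $S$. If $s(Y)\subseteq\sigma$, then $s(Y^\sigma)\subseteq\sigma$, so $s(Y+x)\subseteq s(Y^\sigma+x)\subseteq\sigma$.

Conversely, let $s(Y+x)\subseteq\sigma$ and put $\rho=\sigma|(X\sm\{x\})$. Extend $Y$ to a block $Z$ over $X$ that equals $(Y|(S\sm\{x\}))^\rho$ off $x$. Ripeness gives $s(\emptyset+x)\subseteq\sigma$, so the rows of $Z+x$ are constant on $\rho$-classes. A forbidden copy in $Z+x+B$ either avoids $Z$, or its part in $B$ lies over classes meeting $S\sm\{x\}$. Over those classes $Z+x$ agrees with $(Y+x)^\rho$. Hence $B\in s(\emptyset+x)\cup s((Y+x)^\rho)\subseteq\sigma$. So $s(Z+x)\subseteq\sigma$, and ripeness gives $s(Y)\subseteq s(Z)\subseteq\sigma$.
\end{proof}

Consequently a diary $\Theta$ on $M$ induces a diary $\Theta|S$ on each $S\subseteq M$: restrict everything to $S$ and omit the transitions that change nothing.

\begin{lemma}\label{sound}
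In a diary on $M$, the following hold at each time $t$.
\begin{enumerate}
\item[(a)] The block $M\sm X_t$ over $X_t$ satisfies $s(M\sm X_t)\subseteq\sigma_t$.
\item[(b)] No finite $B\subseteq X_t$, viewed as a pattern by inclusion, lies in $\sigma_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from ripeness by induction on $t$. For (b), let $B$ be a smallest counterexample over all $t$. It is nonempty. Let $x$ be its first point to be removed, say from the state $\sigma_u=s(Y)$. Then $Y$ forbids $B$, so $B\sm\{x\}\in s(Y+x)\subseteq\sigma_u$, contradicting minimality.
\end{proof}

\begin{lemma}\label{exists}
There is a diary on $K$.
\end{lemma}

\begin{proof}
Let $K$ have vertex set $\omega$, and let $\alpha_n$ be the state of the block $K_{<n}$ over $K_{\ge n}$. Label each $x$ by a path containing the chain $\{\alpha_n|\{x\}:n\le x\}$; one-point states do not depend on labels. Call a state \emph{fitting} if it satisfies (D3). We show how to get from $\alpha_n$ to $\alpha_{n+1}$.

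Consider the blocks $Y$ over $K_{\ge n}$ with $s(Y+n)\subseteq\alpha_{n+1}$. They are closed under $\sqcup$, and the sets $s(Y)$ form a finite family of states. Let $\rho$ be the largest of these. One such block is $K_{<n}$, so $\alpha_n\subseteq\rho$. Another is a new copy of the block $K_{\le n}$, given no links to the point $n$, so $\rho|K_{>n}=\alpha_{n+1}$. By the choice of $\rho$ and Lemma~\ref{basic}(b), $n$ is ripe in $\rho$. By Lemma~\ref{restrict}(c), $\rho|\{n\}$ is the greatest one-point state, so $\rho$ is fitting.

Take a maximal chain of fitting states from $\alpha_n$ to $\rho$, and let $\sigma\subsetneq\tau$ be consecutive in it. For any $x$, no member $s(Y)$ of the path of $x$ lies strictly between $\sigma|\{x\}$ and $\tau|\{x\}$. Otherwise $\sigma\cup s(Y^\tau)$ would be a fitting state strictly between $\sigma$ and $\tau$. As paths are maximal chains, every state between $\sigma$ and $\tau$ is therefore fitting, and so equals $\sigma$ or $\tau$. Choose supports, follow the chain to $\rho$, and remove $n$.
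\end{proof}

\paragraph{The model of a diary.}
Fix an order of the labels. At a given time, record for each remaining point its label, followed by the $0$--$1$ sequence that says which supports so far contained it. By Lemma~\ref{restrict}(b), equivalent points have equal records, and inequivalent points first differ at the label or at the step separating them. So the lexicographic order of records is a linear order of the classes, and it is preserved when the diary is restricted.

For each $d$, fix a list of all finite linearly ordered structures equipped with $d$ rows of links. Suppose the support of a step consists of the classes $E_1<\dots<E_d$. Its \emph{standard block} is the first entry of the list that realizes the step when the points of $E_j$ get the $j$th row and all other points get no links.

The \emph{model} $\wh\Theta$ of a diary $\Theta$ on $M$ lists, in order of time, the standard block of each step and the point of each removal. Block vertices get the label $\star$. The structure on $M$ is unchanged. Each block has its prescribed links to the points remaining at its time, and no other links to the outside.

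\begin{lemma}\label{model}
\leavevmode
\begin{enumerate}
\item[(a)] $\wh\Theta$ is an enumerated structure, and its part before time $t$ has state $\sigma_t$ over $X_t$.
\item[(b)] For $S\subseteq M$, let $\wh S$ consist of $S$ and the blocks of the steps visible on $S$. Then $\wh S$ is closed in $\wh\Theta$ and is isomorphic over $S$ to the model of $\Theta|S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claim about states follows by induction from Lemma~\ref{basic}(a) and (R1). Since no state contains the empty pattern, $\wh\Theta$ is legal.

(b) By Lemma~\ref{restrict}(a), the same list entries realize a visible step and its restriction. This gives the isomorphism. A vertex $v\notin\wh S$ belongs to a transition that changes nothing on $S$, so by (a) it does not change the state over $S_{>v}$. The other members of $\wh S_{>v}$ have no links to vertices up to $v$, and are separated from $S$ by their label. So \eqref{closed} holds by $(*)$.
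\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Let $\Delta$ be any diary on $K$, and order $K$ by time of removal. Every embedding into $K$ has a diary, obtained by restricting $\Delta$ to the image and pulling back. Apply Theorem~\ref{ramsey} to any finite colouring that records at least the structure and the diary of each injective tuple of length at most $q$.

Let $\Delta_N$ be the diary of $g_N$. It removes the vertices of $N$ in their given order, but its labels need not be those of $N$. We have
\begin{equation}\label{canon}
\Delta_N|C=\Delta_C\qquad\text{if $C$ is closed in $N$ and }|C|\le q.
\end{equation}
For a diary $\Theta$ on $M$, define another diary on $M$ by
\[
\Theta'=\Delta_{\wh\Theta}|M.
\]
By Lemma~\ref{model}(b) and \eqref{canon}, $(\Theta|S)'=\Theta'|S$ whenever $|\wh S|\le q$.

\begin{prop}\label{perm}
If $q$ is large enough in terms of $n$, then $\Theta\mapsto\Theta'$ permutes the diaries on each legal $A$ with $|A|\le n$.
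\end{prop}

\begin{proof}
From the finitely many diaries concerned we shall build finitely many finite enumerated structures, independently of $q$ and of the maps $g_N$. Take $q$ at least as large as all of them.

Each structure $N$ below has a marked vertex $w$ with label $\star$ and no links. Write $I=N_{\le w}$. Let $\delta_N$ be the state of $\Delta_N$ just after the removal of $w$, and write $\approx$ for its equivalence relation. By \eqref{canon}, $\delta_N$ restricts to $\delta_C$ on each closed set $C\ni w$ of size at most $q$. Call $U\subseteq N\sm I$ a \emph{branch} if $I\cup U$ is closed.

\begin{claim}\label{c1}
If $U,U'$ are branches of a finite $N$ with $2|N|\le q$, and $\varphi\colon I\cup U\to I\cup U'$ is an isomorphism, then $u\approx\varphi(u)$ for all $u\in U$.
\end{claim}

For $k\le\omega$, let $N_k$ be $I$ followed by $k$ copies of $U$, each linked to $I$ as $U$ is, with no links between copies. Since $\delta_{N_\omega}$ has finitely many classes, there are two copies whose corresponding vertices are equivalent. Together with $I$ they form a closed copy of $N_2$. So corresponding vertices are equivalent in every closed copy of $N_2$.

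Now insert into $N$, directly after $w$, a copy $V$ of $U$ that is linked to $I$ as $U$ is and has no links to $N\sm I$. In the new structure, the sets $N$, $I\cup V\cup U$ and $I\cup V\cup U'$ are closed, and the last two are copies of $N_2$. So $u$ and $\varphi(u)$ are equivalent to the same vertex of $V$. This proves the claim.

\begin{claim}\label{c2}
$\Theta'$ has the same labels and the same sequence $(X_t,\sigma_t)$ as $\Theta$.
\end{claim}

Fix $t$, and let $N$ be $\wh\Theta$ with $w$ inserted at time $t$. Then $I$ has state $\sigma_t$ over $X_t$. Put $\delta=\delta_N|X_t$. Since $\wh\Theta$ is closed in $N$, the pair $(X_t,\delta)$ occurs in $\Theta'$. We show that $\delta=\sigma_t$.

\emph{Equivalent points.} For $x\in X_t$, the set $U_x=\wh{\{x\}}\sm I$ is a branch by Lemma~\ref{model}(b). The isomorphism type of $U_x$ depends only on the path of $x$ and on $\sigma_t|\{x\}$. Its only vertex that can have links to $I$ is $x$. So if $x$ and $y$ are $\sigma_t$-equivalent, then $I\cup U_x\cong I\cup U_y$, and $x\approx y$ by Claim~\ref{c1}.

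\emph{Patterns.} By Lemma~\ref{sound}(a) for $\Delta_N$, every pattern in $\sigma_t$ lies in $\delta$. Conversely, let $(B,\pi)\notin\sigma_t$ be a pattern over $X_t$ with $|B|\le r$. For each $b\in B$, append to $N$ a copy $W_b$ of $U_{\pi(b)}\sm\{\pi(b)\}$. After all of these, append $B$. Give $b$ the label of $\pi(b)$, the links of $\pi(b)$ to $I$, and the corresponding links to $W_b$. Add no other links. The result is legal by $(*)$, because $I+B$ is legal, and $N$ is closed in it.

Each $W_b\cup\{b\}$ is a branch. Indeed, the only other vertices after $w$ that are linked to it lie in $B$. They come after $W_b$, when the state over $\{b\}$ is already the greatest one. So $b\approx\pi(b)$ by Claim~\ref{c1}, and Lemma~\ref{sound}(b) gives $(B,\pi)\notin\delta$. Thus $\delta$ and $\sigma_t$ contain the same patterns.

\emph{Labels and separated points.} The last conclusion holds for all $t$. So the $\Theta'$-path of each point contains its $\Theta$-path, and the two are equal by maximality. Points separated by $\sigma_t$ have different labels or different links to $I$. By Lemma~\ref{sound}(a), $\delta$ separates them too. Hence $\delta=\sigma_t$.

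\emph{No further states.} We now know that $\Theta'$ passes through every $(X_t,\sigma_t)$. It cannot subdivide a step. If $\Theta$ removes $x$ at time $t$, then $\Theta'$ removes $x$ from $X_t$ in some state $\rho\supseteq\sigma_t$ with $\rho|X_{t+1}\subseteq\sigma_{t+1}=\sigma_t|X_{t+1}$. By (R2), $\rho=\sigma_t$. This proves the claim.

\begin{claim}\label{c3}
The map $\Theta\mapsto\Theta'$ is injective.
\end{claim}

Suppose $\Theta_1\ne\Theta_2$ and $\Theta_1'=\Theta_2'$. By Claim~\ref{c2} and Lemma~\ref{restrict}(b), $\Theta_1$ and $\Theta_2$ have the same labels and states, but choose different supports at some step separating two points $x,y$. By restricting, we may assume that $A=\{x,y\}$. Then both $\{x\}$ and $\{y\}$ are supports of this step $(\sigma,\tau)$. The first gives $\tau|\{y\}=\sigma|\{y\}$. The second then shows, by $(*)$, that the step adds no pattern. So it adds only the pair $\{x,y\}$. Before this step, $x$ and $y$ are equivalent. Thus up to and including this step, $\Theta_2$ is $\Theta_1$ with $x$ and $y$ interchanged, and the two models begin with the same blocks.

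Let $N$ consist of these blocks, then $w$, then the rest of $\wh\Theta_1$, then the rest of $\wh\Theta_2$, with no links between the last two parts. Both models are closed in $N$. Write $x_i,y_i$ for the points of $\wh\Theta_i$. The points $x_1$ and $y_2$ have the same row over $I$, and so do $y_1$ and $x_2$. As in Claim~\ref{c2}, their branches are isomorphic, so $x_1\approx y_2$ and $y_1\approx x_2$. Also $x_1\not\approx y_1$, by Lemma~\ref{sound}(a). Hence the step of $\Delta_N$ that separates $x_1$ and $y_1$ precedes the removal of $w$, and it also separates $x_2$ and $y_2$. Its support contains $x_1$ if and only if it contains $y_2$, that is, if and only if it omits $x_2$. This contradicts $\Theta_1'=\Theta_2'$.

This proves the claim. The proposition follows, since $A$ has finitely many diaries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a diary $\Delta$ on $K$ (Lemma~\ref{exists}). Given $A$, let $n=\max(|A|,2r)$. Take $q$ as in Proposition~\ref{perm}, and at least the size of every model of a diary on at most $n$ points.

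\emph{Lower bound.} For each diary $\Theta$ on $A$, the embedding $g_{\wh\Theta}|A$ has diary $\Theta'$. By Proposition~\ref{perm}, every diary on $A$ therefore occurs in $\Delta$. The same argument applies to the restriction of $\Delta$ to any copy of $K$. So the colouring of embeddings by their diaries takes all its possible values in every copy of $K$.

\emph{Upper bound.} Given a finite colouring $\chi$ of $\Emb(A,K)$, include it in the colouring to which Theorem~\ref{ramsey} is applied. Put $g=g_{\wh\Delta}|K$. If $f\in\Emb(A,K)$ has diary $\Theta$, then $\wh{f[A]}$ is a closed copy of $\wh\Theta$ in $\wh\Delta$. So
\begin{equation}\label{upper}
\chi(g\circ f)=\chi(g_{\wh\Theta}|A)\quad\text{depends only on }\Theta.
\end{equation}
With the lower bound and Lemma~\ref{algorithm}, this proves (a).

\emph{The expansion.} A diary is determined by its restrictions to sets of size at most $2r$. Indeed, every transition removes a point, separates a pair, or adds a pattern of size at most $r$. The restrictions tell us which of these events occur, and how any two of them compare in time. This gives the sequence $(X_t,\sigma_t)$, and Lemma~\ref{restrict}(b) gives the supports. Let $K^*$ have one new relation for each diary on at most $2r$ points, holding on the tuples with that diary. Then the expansions of $A$ in $K^*$ correspond exactly to the diaries on $A$, and all of them occur in every copy of $K$.

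\emph{The Ramsey property.} Extend a given finite colouring of $\Emb(A^*,K^*)$ to a finite colouring $\chi$ of $\Emb(A,K)$, and take $g$ as above. By Lemma~\ref{model}(b) and \eqref{canon}, $g$ acts on the diaries of tuples of length at most $n$ by $\Theta\mapsto\Theta'$. This is a permutation of a finite set, so some power $g^m$ with $m\ge1$ acts trivially. Thus $g^m\in\Emb(K^*,K^*)$. The maps $g^{m-1}\circ f$ with $f\in\Emb(A^*,K^*)$ all have the same diary. By \eqref{upper}, $\chi(g^m\circ f)$ is constant. This proves (b).
\end{proof}

\section{Proof of the Ramsey theorem}\label{sec:ramsey}

In this section, the vertices of every block are labelled and numbered $0,1,\dots$, and maps between sets of points preserve kinds and labels. For blocks over the same set, write $Y\preceq Y'$ and call $Y'$ a \emph{neutral extension} of $Y$ if $Y$ is an initial segment of $Y'$ and both forbid the same patterns. By $(*)$ we have:
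\begin{enumerate}
\item[(N)] If $Y$ is an initial segment of $Y'$, no point outside $S$ is linked to a new vertex, and $Y|S\preceq Y'|S$, then $Y\preceq Y'$.
\end{enumerate}
For $a\colon T\to T'$ and a block $Z$ over $T'$, let $a^*Z$ be the block over $T$ in which $t$ has the links of $a(t)$. This operation preserves $\preceq$.

Let $Y$ be a block over a finite set $T$. A set $D$ of blocks over $T$ is \emph{dense above $Y$} if every block $Z$ over any finite set $T'$ has a neutral extension $Z'$ such that
\[
a^*Z'\in D\quad\text{for all }a\colon T\to T'\text{ with }Y\preceq a^*Z.
\]
Such a set is dense above every neutral extension of $Y$. It also contains one, as we see by taking $Z=Y$.

\begin{lemma}\label{pigeon}
Suppose that the rows of $Y$ are distinct and that $D=D_1\cup\dots\cup D_m$ is dense above $Y$. Then some $D_i$ is dense above some $Y^*\succeq Y$ with $Y^*\in D_i$.
\end{lemma}

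\begin{proof}
Let $T=\{1,\dots,d\}$. Take disjoint uncountable sets $\Omega_1,\dots,\Omega_d$ with $|\Omega_{j+1}|>2^{|\Omega_j|}$, and give the points of $\Omega_j$ the kind and label of $j$. Every countable colouring of $\prod_j\Omega_j$ is constant on a product of infinite sets. This follows by induction on $d$, since infinitely many elements of $\Omega_d$ induce the same colouring of $\prod_{j<d}\Omega_j$. We view each $\alpha\in\prod_j\Omega_j$ as a map on $T$.

A \emph{condition} is a block $P$ over a finite set $\dom P\subseteq\bigcup_j\Omega_j$. Write $P\le Q$ if $\dom P\subseteq\dom Q$ and $P\preceq Q|\dom P$. A \emph{promise} is a triple $(P,\alpha,G)$ with $\alpha[T]\subseteq\dom P$, $Y\preceq\alpha^*P$ and $G\in\{D,D_1,\dots,D_m\}$. A condition $Q$ \emph{extends} it if $P\le Q$, and \emph{keeps} it if also $\alpha^*Q\in G$. A set of promises is \emph{consistent} if every condition that extends finitely many of them has a neutral extension that keeps those. By density, the set of all promises with $G=D$ is consistent. By Zorn's lemma it lies in a maximal consistent set $\Pi$.

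\emph{Every $\alpha$ has a promise $(P_\alpha,\alpha,D_{i_\alpha})$ in $\Pi$.} Suppose not, and take $Q_0$ with $\alpha^*Q_0=Y$. For $i=1,\dots,m$ in turn, the promise $(Q_{i-1},\alpha,D_i)$ cannot be added to $\Pi$. So there are a finite $\Pi_i\subseteq\Pi$ and a condition $Q_i\ge Q_{i-1}$ extending $\Pi_i$, such that no neutral extension of $Q_i$ keeps both $\Pi_i$ and this promise. Some $Q\succeq Q_m$ keeps all the $\Pi_i$ and $(Q_0,\alpha,D)$. Then $\alpha^*Q\in D_i$ for some $i$, and $Q|\dom Q_i$ contradicts the choice of $Q_i$.

\emph{Making the $P_\alpha$ compatible.} List $\dom P_\alpha$ without repetition as $e_\alpha(1),e_\alpha(2),\dots$, starting with $\alpha(1),\dots,\alpha(d)$. The pair $(e_\alpha^*P_\alpha,i_\alpha)$ has countably many possible values. So it has a constant value $(P,i)$ on a product $H$ of infinite sets, where $P$ is a block over some $\{1,\dots,\ell\}$. Assign values $h(x)\in\{1,\dots,\ell\}$ to points independently and uniformly at random. For each $\alpha\in H$, the map $h\circ e_\alpha$ is the identity with probability $\ell^{-\ell}$. In any finite sub-box of $H$, some $h$ thus achieves this for at least that fraction of the $\alpha$. By the box theorem, for every $n$ there are a sub-box $H_n\subseteq H$ with sides of size $n$ and a map $h$ such that $h\circ e_\alpha$ is the identity for all $\alpha\in H_n$.

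\emph{The set $D_i$ is dense above $P|T$.} Let $Z$ be a block over a finite set $T'$. Call $a\colon T\to T'$ \emph{relevant} if $P|T\preceq a^*Z$. We may assume that relevant maps exist. By (N), we may discard the points of $T'$ that are not values of relevant maps. As the rows of $Y$ are distinct, $a(j)\ne a'(j')$ for relevant $a,a'$ and $j\ne j'$. So we can rename the points of $T'$ so that all relevant maps lie in some $H_n$. The corresponding $h$ is then at most $d$ on $T'$.

Enlarge $Z$ to a condition $Q$ by adding each point $x\notin T'$ that lies in $\dom P_a$ for some relevant $a$. Link $x$ to the vertices of $P$ as $h(x)$ is linked, and to no later vertices. For relevant $a$ and $j>d$, the point $e_a(j)$ has $h$-value $j$, so it is one of the added points. Hence $P_a\le Q$ by (N). By consistency, some $Q'\succeq Q$ has $a^*Q'\in D_i$ for all relevant $a$, and $Z'=Q'|T'$ is as required.

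Finally, let $Y^*\in D_i$ be a neutral extension of $P|T$.
\end{proof}

Fix a nonempty finite enumerated structure $C=\{0,\dots,c-1\}$. A \emph{closed copy} is a pair $(N,f)$, where $f$ is an isomorphism of $C$ onto a closed subset of an enumerated structure $N$. Put $f(-1)=-1$. For $f(k-1)<n\le f(k)$, the \emph{cut} of $(N,f)$ at $n$ consists of $N_{<n}$, the vertices $f(0),\dots,f(k-1)$, and the rows of $f(k),\dots,f(c-1)$ over $N_{<n}$. A finite colouring of closed copies is \emph{$k$-local} if it depends only on the cut at $f(k)$. It is \emph{$(-1)$-local} if it is constant.

\begin{lemma}\label{stretch}
Let $\psi$ be $k$-local, where $0\le k<c$. One can embed each enumerated $N$ as a closed subset of an enumerated $N^+$ so that $(N,f)\mapsto\psi(N^+,f)$ is $(k-1)$-local. Moreover, if $I$ is an initial segment of $N$, then $I^+$ is an initial segment of $N^+$, and the two embeddings agree on $I$.
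\end{lemma}

\begin{proof}
For a finite enumerated $J$, let $T_J$ be the finite set of rows of legal labelled one-point extensions of $J$. View $J$ as a block over $T_J$. By recursion we define blocks $J^+\preceq Z_J$ over $T_J$, and a set $D_J\ni Z_J$ that is dense above $Z_J$. The block $J^+$ will contain $J$ as a sub-block and forbid the same patterns as $J$.

If $J$ is empty, let $J^+$ be empty and let $D$ be the set of all blocks over $T_J$. Otherwise $J$ is some $I$ followed by a vertex $v$. Let $J^+$ be $Z_I$ followed by $v$. Link $v$ and the points of $T_J$ to $Z_I$ according to their rows over $I$, and keep the links between $v$ and $T_J$. As in Lemma~\ref{basic}(b), $J^+$ and $J$ forbid the same patterns. Let $D$ be the set of blocks $Z$ over $T_J$ such that
\begin{equation}\label{inherit}
a^*Z\in D_I\quad\text{for all }a\colon T_I\to T_J\text{ with }Z_I\preceq a^*J^+.
\end{equation}
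Then $D$ is dense above $J^+$, because $Z_I\preceq a^*J^+$ and $J^+\preceq b^*Z$ imply $Z_I\preceq(b\circ a)^*Z$.

In both cases, partition $D$ by the following \emph{table} of a block $Z\succeq J^+$, putting all other blocks in one extra class. For each choice of $k$ vertices of $J$ and $c-k$ points of $T_J$, repetitions allowed, the table gives the value of $\psi$ on the cut formed by $Z$, those vertices and the rows of those points. It gives a dummy value if no closed copy has this cut at $f(k)$. There are finitely many tables. By Lemma~\ref{pigeon}, some class $D_J$ is dense above some $Z_J\succeq J^+$ with $Z_J\in D_J$. This completes the recursion.

Let $N^+$ be the union of the structures $I^+$ over the finite initial segments $I$ of $N$. It is legal, since no $I^+$ forbids the empty pattern. If $v\in N$ and $I=N_{<v}$, then the part of $N^+$ before $v$ is $Z_I$. Each vertex of $N\sm I$ is linked to $Z_I$ according to its row over $I$. So $Z_I$, $I$ and all blocks between them have the same state over $N\sm I$. Hence $N$ is closed in $N^+$.

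Let $(N,f)$ be a closed copy and let $S=\{f(k),\dots,f(c-1)\}$. For $f(k-1)<n\le f(k)$, put $I=N_{<n}$. Let $\gamma_n$ be the entry in the table of $Z_I$ for the vertices $f(0),\dots,f(k-1)$ and the rows of $S$ over $I$. It depends only on the cut of $(N,f)$ at $n$, and $\gamma_{f(k)}=\psi(N^+,f)$.

Suppose $n<f(k)$, and put $J=N_{\le n}$. By \eqref{closed}, the vertex $n$ does not change the state over $S$. So there is a well-defined map $a\colon T_I\to T_J$ that sends the row over $I$ of each point of $S$ to its row over $J$, and extends every other row by no link to $n$. By (N), $I\preceq a^*J$, and therefore $Z_I\preceq a^*J^+$. Now \eqref{inherit} gives $a^*Z_J\in D_I$. So $a^*Z_J$ and $Z_I$ have the same table, and $\gamma_{n+1}=\gamma_n$.

Thus $\psi(N^+,f)$ depends only on the cut at $f(k-1)+1$. That cut is determined by $C$ and the cut at $f(k-1)$, or by $C$ alone if $k=0$.
\end{proof}

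\begin{proof}[Proof of Theorem~\ref{ramsey}]
Every legal one-point extension of a finite substructure of $K$ is realized infinitely often. So we can choose increasing embeddings $g_N\colon N\to K$ such that $g_N$ extends $g_I$ for every initial segment $I$ of $N$. Given $C$, colour each closed copy $(N,f)$ by the function $\bar c\mapsto\chi(g_N(f(\bar c)))$. This colouring is $(|C|-1)$-local. Apply Lemma~\ref{stretch} and replace each $g_N$ by $g_{N^+}|N$. The new embeddings are again increasing and agree on initial segments. After $|C|$ such replacements the colouring is constant, so $(N,f)$ has the same colour as $(C,\mathrm{id})$. Further replacements keep it constant, since a closed subset of a closed set is closed. Do this for each of the finitely many $C$ with $|C|\le q$.
\end{proof}

\section{An example}

Nothing above depends on this section. For $K_\ell$-free graphs there is only one path. A state over $\{x,y\}$ is determined by whether it separates $x$ and $y$, and by the sizes $(a,b,c)$ of the largest cliques it allows over $\{x\}$, $\{y\}$ and $\{x,y\}$. The unseparated states are the triples $(a,a,a)$ with $1\le a<\ell$. The separated states are the triples of positive integers with $\max(a,b)\le c\le\min(\ell-1,a+b)$, except $(\ell-1,\ell-1,\ell-1)$. A step that only separates has two supports, and every other step has one. The point $x$ is ripe exactly in the separated states $(1,b,b+1)$ if $xy$ is an edge, and $(1,b,b)$ if it is not.

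Counting chains, the edge and the non-edge have degrees $2\cdot2$ and $2\cdot(1+4)$ for $\ell=3$, which are the known values. For $\ell=4$ they have degrees $2\cdot(3+14)$ and $2\cdot(1+7+16)$. The descriptions of ages and controlled coding for $K_\ell$-free graphs in \cite{Exact} lead to the same counts. The extended abstract \cite{Count} lists $2\cdot36$ and $2\cdot23$ instead. Its specialised definition differs from the general one; for example, it distinguishes two states with parameters $(1,1,2)$.

\end{document}
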